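# Global regularity for chemotaxis with local sensing and for triangular cross-diffusion in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the system $u_t=\Delta(\gamma(v)u)+f(u)$, $\tau v_t=\Delta v-v+u$ has global classical solutions for large data, in every dimension and for every $\tau>0$. The result covers every smooth positive motility $\gamma$ that is bounded, or monotone, or has a derivative bounded on one side. With the logistic source $\mu u(1-u)$, solutions are uniformly bounded for every $\mu>0$. We also prove global regularity in every dimension for the triangular Shigesada–Kawasaki–Teramoto system without self-diffusion. Finally, for $f=0$ we construct global very weak solutions for every positive continuous $\gamma$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a smooth bounded connected domain, and let $\tau>0$. Chemotaxis with local sensing is modelled by

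$$u_t=\Delta(\gamma(v)u)+f(u),\qquad \tau v_t=\Delta v-v+u,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega. \tag{1.1}$$

With $f(u)=\mu u(1-u)$, this is the stripe-formation model of [6]. The basic question is whether solutions can blow up in finite time, as they do in the minimal Keller–Segel model.

### Previous results

Desvillettes, Laurençot, Trescases and Winkler [5] constructed very weak solutions for $f=0$ and bounded $\gamma$ with an algebraic lower bound. They also constructed weak solutions for logistic-type sources. They suggested that the lower bound, and an earlier smallness condition on $\tau\gamma$, are only technical. To my knowledge, the best results on classical solutions are the following.

**No source.** After work of Fujie–Jiang [7] and Fujie–Senba [8], Xiao and Jiang [22] proved global existence when $\limsup_{s\to\infty}\gamma(s)<1/\tau$. They also proved global boundedness when $\gamma$ lies between two positive constants. Jiang and Laurençot [11] proved global boundedness when $\liminf_{s\to\infty}\gamma(s)>1/\tau$; see the account in [15]. These results leave open even the case of a general bounded motility.

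**Logistic source.** Boundedness for every $\mu>0$ is known for $N=2$ and suitable decreasing $\gamma$ [12, 7]. In general dimension one needs either large $\mu$ [21] or a damping exponent that grows with $N$ (see [18] and the introduction of [20]). For $N\le3$, superlinear damping of order at most $u\log u$ is treated in [23].

**The triangular Shigesada–Kawasaki–Teramoto (SKT) system.** Global regularity is known for $N=2$ [17], and in every dimension in the presence of self-diffusion [10]. Without self-diffusion, Bouton, Desvillettes and Dietert [3] reached $N\le4$; see also [2].

### New results

Unless stated otherwise, initial data are nonnegative and lie in $W^{1,p}(\Omega)$ for some $p>\max\{N,2\}$. Their size is arbitrary.

**Theorem 1.** *Let $\gamma\in C^3([0,\infty))$ be positive. Let $f\in C^1([0,\infty))$ satisfy $f(0)=0$ and $f(s)\le Ks$ for some $K\ge0$. Assume one of the following.*

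- **(H1)** *There are $\delta>0$ and $\ell_j\to\infty$ such that $\gamma$ is bounded on $\bigcup_j[\ell_j-2\delta,\ell_j+2\delta]$.*
- **(H2)** $\liminf_{s\to\infty}\gamma(s)>1/\tau$.
- **(H3)** *$f(s)\le C-cs^q$ for some $C,c>0$ and $q>2$.*

*Then (1.1) has a unique global classical solution. It is bounded on $\Omega\times(0,\infty)$ if, in addition, either*

- **(a)** $\limsup_{s\to\infty}f(s)/s<0$, *or*
- **(b)** *$f=0$ and $\inf\gamma>0$.*

Neither strict inequality in (a) and (b) can be relaxed: for $f=0$ and $\gamma(s)=e^{-s}$ there are unbounded global solutions [7, 8].

**Corollary 2.** *Let $\gamma\in C^3([0,\infty))$ be positive. Suppose that $\gamma$ is bounded, or that $\gamma$ is monotone, or that $\gamma'$ is bounded above or below on $\{\gamma\le2/\tau\}$. Then all solutions of (1.1) with $f=0$ are global. If $f(u)=\mu u(1-u^l)$ with any $\mu,l>0$, all solutions are global and bounded.*

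*Proof.* A bounded $\gamma$ satisfies (H1), and an unbounded monotone $\gamma$ satisfies (H2). In the remaining case, suppose (H2) fails. Then $\gamma(s_j)<3/(2\tau)$ along some sequence $s_j\to\infty$. The bound on $\gamma'$ gives $\gamma\le2/\tau$ on an interval of fixed length on one side of each $s_j$, so (H1) holds. ∎

The second theorem concerns general triangular systems

$$u_t=\Delta(\gamma(v)u)+f(u,v),\qquad v_t=\nabla\cdot(d(v)\nabla v)+g(u,v),\qquad \partial_\nu u=\partial_\nu v=0. \tag{1.2}$$

Here $\gamma,d\in C^3([0,\infty))$ are positive, $f,g\in C^1([0,\infty)^2)$, and $f(0,v)=0\le g(u,0)$. We assume that for $v$ in any bounded interval there is $K\geq0$ with

$$f(u,v)\le Ku,\qquad |g(u,v)|\le K(1+u)\qquad\text{for all }u\ge0.$$

**Theorem 3.** *Let $(u,v)$ be the maximal classical solution of (1.2), defined on $[0,T_*)$. If $\sup_{t<T_*}(\|u(t)\|_1+\|v(t)\|_\infty)<\infty$, then $T_*=\infty$ and $u$ is bounded.*

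**Corollary 4.** *In every dimension, the Neumann problem for*

$$\begin{aligned}u_t&=\Delta[(d_1+a_{12}v)u]+u(r_1-b_1u-c_1v),\\ v_t&=\Delta[(d_2+a_{22}v)v]+v(r_2-b_2u-c_2v),\end{aligned}$$

*with $d_1,d_2>0$ and all other coefficients nonnegative, has a unique global classical solution. The solution is bounded if $b_1,c_2>0$.*

*Proof.* We have $\|u(t)\|_1\le e^{r_1t}\|u_0\|_1$ and $v\le e^{r_2t}\|v_0\|_\infty$, so Theorem 3 excludes $T_*<\infty$. If $b_1,c_2>0$, comparison with logistic equations makes both bounds uniform in time. ∎

Theorem 3 also gives global bounded classical solutions of the consumption model $u_t=\Delta(\gamma(v)u)$, $v_t=\Delta v-uv$ in every dimension. Li and Winkler [14] proved this for $N\le2$.

I do not prove classical solvability when (H1)–(H3) all fail. This requires unbounded and increasingly rapid oscillation of the motility, as in $\gamma(s)=\frac1{2\tau}+s\sin^2(s^2)$. For very weak solutions, no restriction remains.

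**Theorem 5.** *Let $f=0$, and let $\gamma$ be any positive continuous function on $[0,\infty)$. Let $0\le u_0\in L^{p_0}(\Omega)$ with $\max\{1,N/2\}<p_0<\infty$, and $0\le v_0\in L^2(\Omega)$. Then (1.1) has a global nonnegative very weak solution.*

As in [5], this means that $u,v,\gamma(v)u\in L^1(\Omega\times(0,T))$ for all $T$, and that the initial value problem holds with all derivatives placed on smooth Neumann test functions.

### Method

The use of an elliptic potential of $u$ is due to Fujie and Jiang [7]. Hölder regularity of such potentials is used in [22], and for time-monotone potentials in [3]. In Section 3 we obtain a Morrey bound for $u$ and transfer it directly to $v$. This step has no dimensional restriction.

The main new ingredient is Lemma 4.1. It says that cells cannot suddenly leave a ball if the motility is bounded on a fixed fraction of that ball, however large it is elsewhere. Consequently, whenever a peak of $v$ crosses an interval in (H1), it leaves cells behind. These cells contribute a fixed amount to the potential at the peak. Since the potential is bounded, only finitely many intervals can be crossed. The proof borrows Moser's logarithmic substitution and De Giorgi's intermediate-value argument.

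## 2. Preliminaries

Rescaling time replaces $(\tau,\gamma,f)$ by $(1,\tau\gamma,\tau f)$, so **we take $\tau=1$ from now on**.

Write $\bar\varphi$ for the mean of $\varphi$ over $\Omega$. Given $x_0\in\overline\Omega$, put $\Omega_r=\Omega\cap B(x_0,r)$, and write $\langle\varphi\rangle_r$ for the mean over $\Omega_r$. Constants $c,C>0$ never depend on $x_0$. The volume $|\Omega_r|$ is comparable to $(r\wedge1)^N$.

### Local theory

By Amann's theory [1, §§14–15, in particular Theorem 15.5], the triangular system (1.2) has a unique maximal nonnegative classical solution, continuous in time with values in $W^{1,p}$. Moreover, $T_*=\infty$ if $u$ and $v$ are bounded.

For positive times the solution is of class $C^{2+\alpha,1+\alpha/2}$ up to $\partial\Omega$. After a small time shift, we may assume this regularity up to $t=0$.

### Heat kernel estimates

Let $P_s$ be the Neumann heat semigroup, with kernel $p_s(x,y)$. We use the classical Gaussian estimates (see [9, 19]):

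$$p_s\ge c(s\wedge1)^{-N/2}e^{-C|x-y|^2/s},\qquad p_s+\sqrt s\,|\nabla_xp_s|+s|\partial_sp_s|\le C(s\wedge1)^{-N/2}e^{-c|x-y|^2/s}. \tag{2.1}$$

We also use that $p_s\to1/|\Omega|$ uniformly and exponentially as $s\to\infty$. Comparing Gaussians gives $\kappa=\kappa(\Omega)>1$ such that, for $\varphi\ge0$,

$$P_s\varphi(x_0)\le C(s'/s)^{N/2}e^{C|x-x_0|^2/s'}P_{s'}\varphi(x)\qquad\text{if }s'\ge\kappa s, \tag{2.2}$$

$$|\nabla P_s\varphi|\le Cs^{-1/2}P_{\kappa s}\varphi,\qquad \langle\varphi\rangle_r\le CP_s\varphi(x_0)\quad\text{if $s$ is comparable to $r^2$}. \tag{2.3}$$

After enlarging $\kappa$, we also have the Poincaré inequality

$$\big\langle|\varphi-\langle\varphi\rangle_r|^p\big\rangle_r\le C(r\wedge1)^p\langle|\nabla\varphi|^p\rangle_{\kappa r},\qquad 1\le p\le2, \tag{2.4}$$

for all $\varphi\in W^{1,p}(\Omega)$.

Define the potential

$$\mathcal G\varphi=\int_0^\infty(P_s\varphi-\bar\varphi)\,ds+c_0\bar\varphi .$$

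It satisfies the Neumann condition and $-\Delta\mathcal G\varphi=\varphi-\bar\varphi$. Also, $\mathcal G\Delta\psi=\bar\psi-\psi$ whenever $\partial_\nu\psi=0$. If $c_0=c_0(\Omega)$ is large, then for $\varphi\ge0$,

$$\mathcal G\varphi\ge\bar\varphi+\int_0^1P_s\varphi\,ds,\qquad \|\mathcal G\varphi\|_1=c_0\|\varphi\|_1,\qquad P_s\varphi\le C(1+s^{-1})\,\mathcal G\varphi. \tag{2.5}$$

For the last inequality, average (2.2) over $s'\in[\kappa s,2\kappa s]$ when $2\kappa s\le1$. Otherwise use $P_s\varphi\le C\bar\varphi$.

### Removing the source

Put $a=\gamma(v)$. Given $t_0<T_*$, let $\rho$ solve the linear problem

$$\rho_t=\Delta(a\rho),\qquad\partial_\nu\rho=0,\qquad\rho(t_0)=u(t_0),$$

and set

$$z(t)=\mathcal Gu(t_0)-\int_{t_0}^ta\rho\,dt'.$$

We call $(\rho,z)$ the *pair started at $t_0$*. The mean $\bar\rho$ is constant in time. If $f\le Ku$, the comparison principle gives

$$0\le u\le e^{K(t-t_0)}\rho. \tag{2.6}$$

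Directly from the definitions,

$$z_t=-a\rho,\qquad-\Delta z=\rho-\bar\rho,\qquad\partial_\nu z=0,\qquad 0\le\mathcal G\rho=z+\int_{t_0}^t\overline{a\rho}\,dt'. \tag{2.7}$$

## 3. A bounded signal implies regularity

**Lemma 3.1.** *Let $0<h\le1$. Suppose that $|z|\le M$, $\bar\rho\le M$ and $a\le\Lambda$ on $\Omega\times[T-h,T]$. Then*

$$\int_0^hP_\sigma\rho(T-\sigma)\,d\sigma\le C(\Omega,\Lambda,M). \tag{3.1}$$

*If also $a\ge\lambda>0$, there are $\alpha\in(0,1)$ and $C$, depending only on $\Omega,\lambda,\Lambda,M,h$, such that*

$$\|P_s\rho(T)\|_\infty\le Cs^{\alpha-1}\qquad(0<s\le1). \tag{3.2}$$

*Proof.* Fix $x_0$. For $s\ge0$ and $0\le\sigma\le h$, put

$$F(s,\sigma)=P_sz(T-\sigma)(x_0)-s\bar\rho,\qquad m(s,\sigma)=P_s\rho(T-\sigma)(x_0).$$

By (2.7), $\partial_sF=-m$ and $0\le\partial_\sigma F\le\Lambda m$. Define the nondecreasing function

$$\beta(s)=F(0,0)-F(s,0)=\int_0^sm(s',0)\,ds'\le(2+s)M.$$

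Let $D=\kappa(1+\Lambda)$. Then $\frac d{d\sigma}F(D\sigma,\sigma)\le-m(D\sigma,\sigma)$, so

$$\int_0^\sigma m(D\sigma',\sigma')\,d\sigma'\le F(0,0)-F(D\sigma,\sigma)\le\beta(D\sigma). \tag{3.3}$$

By (2.2), $m(\sigma,\sigma)\le Cm(D\sigma,\sigma)$. This proves (3.1).

Now suppose $a\ge\lambda$, so that $\lambda m\le\partial_\sigma F\le\Lambda m$. Differentiating along straight lines gives

$$F(0,0)\le F(\lambda\sigma,\sigma),\qquad F(\sigma,0)\ge F((1+\Lambda)\sigma,\sigma).$$

Subtracting and using (2.2), we find

$$\beta(\sigma)\le\int_{\lambda\sigma}^{(1+\Lambda)\sigma}m(s,\sigma)\,ds\le C\sigma\,m(D\sigma,\sigma).$$

Let $J(\sigma)=\int_0^\sigma\beta(s)\,ds/s$. The last inequality and (3.3) give, for $\sigma\le h$,

$$J(\sigma)\le C\beta(D\sigma)\le C\big(J(eD\sigma)-J(\sigma)\big).$$

Thus $J(h)$ is bounded and $J(\sigma)\le\frac C{1+C}J(eD\sigma)$. Iteration yields $J(\sigma)\le C\sigma^\alpha$ for some $\alpha\in(0,1)$.

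For small $s$, (2.2) now gives

$$s\,m(s,0)\le C\beta(2\kappa s)\le CJ(2e\kappa s)\le Cs^\alpha.$$

For the remaining $s$, use $P_s\rho\le C\bar\rho$. ∎

**Proof of Theorem 3.** Since $v$ is bounded, both $a$ and $d(v)$ lie between two positive constants $\lambda$ and $\Lambda$. Let $h=\min\{1,T_*\}/5$ and $T\in[4h,T_*)$. Take the pair started at $t_0=T-4h$. All constants below are independent of $T$.

*Step 1: a Morrey bound.* By (2.7), $z\ge-\Lambda\bar\rho$ on $[t_0,T]$, and $z_t\le\lambda\Delta z$. Hence, for $t\in[T-3h,T]$,

$$z(t)\le P_{\lambda(t-t_0)}\mathcal Gu(t_0)\le C\|u(t_0)\|_1\le C.$$

Lemma 3.1, (2.6) and the bound on $g$ therefore give

$$\big\|P_s|g(u,v)(t)|\big\|_\infty\le Cs^{\alpha-1},\qquad t\in[T-2h,T],\quad 0<s\le1. \tag{3.4}$$

*Step 2: $v$ is Hölder continuous.* Let $E(t,t')$ be the Neumann evolution operator of the linear equation $\psi_t=\nabla\cdot(d(v)\nabla\psi)$. We use two standard facts, whose constants depend only on $\Omega,\lambda,\Lambda$.

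- The kernel of $E$ has a Gaussian upper bound [4]. With (2.1), this gives $|E(t,t')\varphi|\le CP_{C(t-t')}|\varphi|$ for $0<t-t'\le1$.
- The De Giorgi–Nash estimate holds up to the boundary [16, Ch. VI]. There is $\alpha_0>0$ such that, for $0<\varepsilon\le1$, the parabolic $\alpha_0$-Hölder seminorm of $E(\cdot,t_1)\varphi$ on $\overline\Omega\times[t_1+\varepsilon,t_1+2\varepsilon]$ is at most $C\varepsilon^{-\alpha_0/2}\|\varphi\|_\infty$.

Take $(x,t),(x',t')\in\overline\Omega\times[T-h,T]$ with $t'\le t$ and $0<\varepsilon:=|x-x'|+|t-t'|^{1/2}\le h/2$. With $t_1=t-2\varepsilon$, write

$$v(\cdot)=E(\cdot,t_1)v(t_1)+\int_{t_1}^{\,\cdot}E(\cdot,\sigma)\,g(u,v)(\sigma)\,d\sigma.$$

By (3.4), the integral is at most $C\varepsilon^\alpha$ in absolute value at both points. The values of the first term at the two points differ by at most $C\varepsilon^{\alpha_0/2}$. Thus $v$, and hence $a$, has a uniform Hölder bound on $\overline\Omega\times[T-h,T]$.

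*Step 3: conclusion.* The bounded function $z$ solves

$$z_t-a\Delta z=-a\bar\rho,\qquad\partial_\nu z=0.$$

Schauder estimates, local in time and up to the boundary [13, Ch. IV], give $\|\Delta z(T)\|_\infty\le C$. Hence $u(T)\le C\rho(T)=C(\bar\rho-\Delta z(T))\le C$. So $u$ is bounded, and $T_*=\infty$. ∎

## 4. A trapping lemma

From now on, $(u,v)$ solves (1.1) with $\tau=1$ and $f(s)\le Ks$. This section uses none of (H1)–(H3).

Write

$$\mathcal R_r=(r^{-2}-\Delta)^{-1}=\int_0^\infty e^{-\eta/r^2}P_\eta\,d\eta.$$

Given a pair $(\rho,z)$ defined on $[t_1,t_2]$, put

$$y(t)=\mathcal R_r\rho(t_2)+\int_t^{t_2}a\rho\,dt'.$$

Then $\partial_\nu y=0$, and

$$y_t=-a\rho,\qquad(r^{-2}-\Delta)y=\rho(t)+r^{-2}\int_t^{t_2}a\rho\,dt'\ \ge\ \rho(t). \tag{4.1}$$

**Lemma 4.1.** *Let $r>0$ and $0\le t_2-t_1\le r^2$. Suppose that, for some $\ell\ge0$ and $\delta,B>0$:*

1. *$a\le B$ wherever $|v-\ell|\le2\delta$;*
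2. *$|\{x\in\Omega_r:|v(x,t)-\ell|\le\delta\}|\ge|\Omega_r|/B$ for every $t\in[t_1,t_2]$;*
3. $\displaystyle\langle|v(t_1)-\ell|\rangle_{2r}+\int_{t_1}^{t_2}\big\langle r^{-1}|\nabla v|+u+v\big\rangle_{2r}\,dt\le B$.

*Then*

$$\inf_{\Omega_{2r}}y(t_1)\le C\langle y(t_2)\rangle_{2r},\qquad C=C(\Omega,\delta,B).$$

*Proof.* We may assume $\bar\rho>0$, so that $y>0$ on $\overline\Omega$. Put $\xi=\log y$ and $\vartheta(t)=\langle\xi(t)\rangle_{2r}$. Both are nonincreasing in $t$. We have $\inf_{\Omega_{2r}}y(t_1)\le e^{\vartheta(t_1)}$, and Jensen's inequality gives $e^{\vartheta(t_2)}\le\langle y(t_2)\rangle_{2r}$. It therefore suffices to prove

$$\int_{t_1}^{t_2}|\vartheta'|\,dt\le C. \tag{4.2}$$

*Estimates for $\xi$.* By (4.1), $\rho/y+|\nabla\xi|^2\le r^{-2}-\Delta\xi$. Test this with the square of a cutoff that equals $1$ on $B(x_0,2\kappa r)$ and is supported in $B(x_0,4\kappa r)$. Young's inequality gives, at every time,

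$$\int_{\Omega_{2\kappa r}}\Big(\frac\rho y+|\nabla\xi|^2\Big)\le Cr^{-2}|\Omega_r|. \tag{4.3}$$

By (2.4), $\langle|\xi-\vartheta|^2\rangle_{2r}\le C$. Chebyshev's inequality and hypothesis 2 then show that, at every time,

$$\big|\{x\in\Omega_r:\ |v-\ell|\le\delta,\ |\xi-\vartheta|\le C\}\big|\ge|\Omega_r|/(2B). \tag{4.4}$$

*An estimate for $v$.* Let $\zeta$ be a cutoff that equals $1$ on $B(x_0,r)$, is supported in $B(x_0,2r)$, and satisfies $|\nabla\zeta|\le C/r$. Put $\Phi(s)=(1+(s-\ell)^2)^{1/2}$. Since $|\Phi'|\le1$ and $|v_t-\Delta v|\le u+v$,

$$\frac d{dt}\int_\Omega\zeta\Phi(v)+\int_\Omega\zeta\Phi''(v)|\nabla v|^2\le C\int_{\Omega_{2r}}\big(r^{-1}|\nabla v|+u+v\big).$$

Hypothesis 3 gives

$$\int_{t_1}^{t_2}\!\!\int_\Omega\zeta\,\mathbf 1_{\{|v-\ell|\le2\delta\}}|\nabla v|^2\le C|\Omega_r|. \tag{4.5}$$

*The main identity.* Let $0\le\phi\le1$ be the translate by $\ell$ of a fixed smooth cutoff, equal to $1$ on $[\ell-\delta,\ell+\delta]$ and supported in $[\ell-2\delta,\ell+2\delta]$. Put

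$$\Psi=\arctan(\xi-\vartheta),\qquad\Psi_1=\frac1{1+(\xi-\vartheta)^2},\qquad I(t)=\int_\Omega\zeta\phi(v)\Psi.$$

Then $|I|\le C|\Omega_r|$. Since $\xi_t=-a\rho/y$, differentiating $I$ gives

$$|\vartheta'|\int_\Omega\zeta\phi(v)\Psi_1=I'+\int_\Omega\zeta\phi(v)\Psi_1\frac{a\rho}y-\int_\Omega\zeta\Psi\phi'(v)v_t. \tag{4.6}$$

By (4.4), the left side is at least $c|\Omega_r||\vartheta'|$. By hypothesis 1 and (4.3), the middle term on the right is at most $Cr^{-2}|\Omega_r|$.

In the last term, substitute $v_t=\Delta v-v+u$ and integrate by parts. Its absolute value is at most

$$C\int_\Omega\zeta\,\mathbf 1_{\{|v-\ell|\le2\delta\}}|\nabla v|^2+C\int_{\Omega_{2r}}\big(|\nabla\xi|^2+r^{-1}|\nabla v|+u+v\big).$$

Now integrate (4.6) in time and use (4.3), (4.5), hypothesis 3 and $t_2-t_1\le r^2$. This proves (4.2). ∎

We first apply the lemma at the scale of the whole domain.

**Lemma 4.2.** *Suppose $\|u\|_1+\|v\|_1\le m_0$ on $[t_1,t_2]$, where $m_0>0$ and $t_2-t_1\le1$. Then the pair started at $t_1$ satisfies*

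$$\int_{t_1}^{t_2}\overline{a\rho}\,dt\le C,$$

*where $C$ depends only on $\Omega$, $m_0$ and an upper bound for $\gamma$ on $[0,4m_0/|\Omega|]$.*

*Proof.* Take $r=1+\operatorname{diam}\Omega$, $\ell=0$ and $\delta=2m_0/|\Omega|$ in Lemma 4.1. Hypothesis 1 is clear, and hypothesis 2 follows from Chebyshev's inequality. Duhamel's formula and (2.3) give $\|\nabla v(t)\|_1\le Cm_0(t-t_1)^{-1/2}$, which yields hypothesis 3. Hence

$$\inf_\Omega y(t_1)\le C\,\overline{y(t_2)}=Cr^2\bar\rho.$$

On the other hand, (2.1) gives $\mathcal R_r\varphi\ge c\bar\varphi$ for $\varphi\ge0$. So (4.1) implies $y(t_1)\ge c\int_{t_1}^{t_2}\overline{a\rho}\,dt$. ∎

To treat existence and boundedness together, we introduce the condition

> **(S)** Either $T_*<\infty$, or (a) holds, or (b) holds.

Put $h=\min\{1,T_*\}/2$.

**Lemma 4.3.** *Under (S),*

$$\sup_{t<T_*}\big(\|u(t)\|_1+\|v(t)\|_1+\|\mathcal Gu(t)\|_\infty\big)<\infty. \tag{4.7}$$

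*Moreover, uniformly in $T\in[h,T_*)$, the pair started at $T-h$ satisfies*

$$u\le e^K\rho,\qquad|z|+\mathcal G\rho\le C\qquad\text{on }\Omega\times[T-h,T]. \tag{4.8}$$

*Proof.* Condition (a) implies $f(s)\le C-cs$. In each case of (S), integrating (1.1) therefore bounds both masses. By Lemma 4.2 and (2.6), the integral of $\overline{au}$ over any time interval of length at most $1$ is uniformly bounded.

The function $w=\mathcal Gu\geq0$ satisfies

$$w_t=-au+\overline{au}+\mathcal Gf(u). \tag{4.9}$$

- If $T_*<\infty$, then $w_t\le\overline{au}+Kw$.
- In case (a), $w_t+cw\le\overline{au}+C$.
- In case (b), with $\lambda=\inf\gamma$, we have $w_t\le\lambda\Delta w+\overline{au}$. Hence $w(t)\le P_{\lambda h}w(t-h)+C\le C$ for $t\ge h$, because $\|w\|_1$ is bounded.

In each case $w$ is bounded, which proves (4.7). Finally, (4.8) follows from $z\le w(T-h)$, (2.6), (2.7) and Lemma 4.2. ∎

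## 5. Bounding the signal

**Proposition 5.1.** *Assume (S) and one of (H1)–(H3). Then $v$ is bounded on $\Omega\times[0,T_*)$.*

This proposition implies Theorem 1. Indeed, under (S), it combines with (4.7) and Theorem 3 to show that $T_*=\infty$ and that $u$ is bounded. This excludes $T_*<\infty$ and proves boundedness in cases (a) and (b).

To prove the proposition, fix $T\in[h,T_*)$ and take the pair started at $T-h$. We must bound $v(T)$ independently of $T$. Duhamel's formula and (4.7) give

$$v(T)\le C+\int_0^hP_\sigma u(T-\sigma)\,d\sigma. \tag{5.1}$$

**Bounded $\gamma$.** In this special case of (H1), the bound follows at once from (5.1), (4.8) and (3.1).

**Case (H3).** Integrating (4.9) gives $\int_0^h\mathcal G(u^q)(T-\sigma)\,d\sigma\le C$ pointwise. By Jensen's inequality and (2.5),

$$P_\sigma u\le(P_\sigma u^q)^{1/q}\le C\sigma^{-1/q}\big(\mathcal G(u^q)\big)^{1/q}.$$

Since $q>2$, the function $\sigma^{-1/(q-1)}$ is integrable at $0$. Hölder's inequality therefore bounds the integral in (5.1).

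**Case (H2).** For $f=0$ this case is due to [11]. Choose $\ell,\eta>0$ with $\gamma\ge1+\eta$ on $[\ell,\infty)$. Where $v\ge\ell$, (2.7) gives $(\partial_t-\Delta)z\le-\eta\rho$. So $Z=v+e^Kz/\eta$ satisfies $(\partial_t-\Delta)Z\le0$ there.

By (4.8), there is a constant $k$ such that $Z>k$ implies $v>\ell$. Thus $(Z-k)_+$ is a subsolution of the Neumann heat equation, and

$$(Z(T)-k)_+\le P_h(Z(T-h)-k)_+\le C.$$

This bounds $v(T)$.

It remains to treat (H1) in general.

## 6. The signal crosses only finitely many slow intervals

We continue to assume (S).

### 6.1 Scale-invariant bounds

**Lemma 6.1.** *For all $t<T_*$, $0<s\le1$ and $r>0$, the functions $u=u(t)$ and $v=v(t)$ satisfy*

$$\|P_su\|_\infty\le C/s,\qquad\|P_sv\|_\infty\le C\log(2/s),\qquad\|\partial_sP_sv\|_\infty\le C_1/s, \tag{6.1}$$

$$\langle|\nabla v|^{3/2}\rangle_r^{2/3}\le C/(r\wedge1), \tag{6.2}$$

$$P_s\big(|v-P_sv(x_0)|^{3/2}\big)(x_0)\le C. \tag{6.3}$$

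*Proof.* By (2.5) and (4.7), $\|P_su\|_\infty\le C(1+1/s)$ for all $s>0$. By (2.1) and the semigroup property, $\|\partial_sP_su\|_\infty\le Cs^{-1}(1+1/s)$. Inserting these bounds in

$$v(t)=e^{-t}P_tv_0+\int_0^te^{-\sigma}P_\sigma u(t-\sigma)\,d\sigma \tag{6.4}$$

gives (6.1).

By a covering argument, it suffices to prove (6.2) for $r\le1$. If $\sigma\le r^2$, then (2.3) gives

$$\langle(P_{\kappa\sigma}u)^{3/2}\rangle_r\le C\|P_{\kappa\sigma}u\|_\infty^{1/2}\,P_{r^2+\kappa\sigma}u(x_0)\le C\sigma^{-1/2}r^{-2}.$$

Hence $\langle|\nabla P_\sigma u|^{3/2}\rangle_r^{2/3}\le C\sigma^{-5/6}r^{-4/3}$. If $\sigma\ge r^2$, use $|\nabla P_\sigma u|\le C\sigma^{-1/2}(1+1/\sigma)$. Also $\nabla P_tv_0$ is bounded, since $v_0\in C^2(\overline\Omega)$ satisfies the Neumann condition. Minkowski's inequality in (6.4) now gives (6.2).

By (2.4) and (6.2), $\langle|v-\langle v\rangle_r|^{3/2}\rangle_r\le C$ for every $r>0$. Comparing successive dyadic averages, we get

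$$\big\langle|v-\langle v\rangle_{\sqrt s}|^{3/2}\big\rangle_{2^j\sqrt s}\le C(1+j)^{3/2},\qquad j\ge0.$$

Summing over dyadic annuli with (2.1) gives $P_s(|v-\langle v\rangle_{\sqrt s}|^{3/2})(x_0)\le C$. This also bounds $|P_sv(x_0)-\langle v\rangle_{\sqrt s}|$, and (6.3) follows. ∎

**Lemma 6.2.** *For each $\delta>0$ there are $A\ge1$ and $c>0$, independent of $t$ and $\ell$, with the following property. If $0<s\le A^{-2}$ and $|P_sv(t)(x_0)-\ell|\le\delta/2$, then*

$$\big|\{x\in\Omega_{A\sqrt s}:|v(x,t)-\ell|\le\delta\}\big|\ge cs^{N/2}.$$

*Proof.* Let $X=v(t)-\ell$, and let $\pi$ be the probability measure $p_s(x_0,x)\,dx$. By (6.3) and Hölder's inequality,

$$\frac\delta4\le\int\Big(\frac{3\delta}4\mp X\Big)_+d\pi\le C\,\pi\{\pm X<3\delta/4\}^{1/3}.$$

By the Gaussian upper bound, there are therefore $A_0\geq1$ and $c_1>0$ such that, with $r=A_0\sqrt s$, both sets $\{\pm X<3\delta/4\}\cap\Omega_r$ have Lebesgue measure at least $2c_1s^{N/2}$.

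Put $A=\kappa A_0$ and $S=\{|X|\le\delta\}\cap\Omega_{\kappa r}$. If $|S|\ge c_1s^{N/2}$, we are done. Otherwise, both $\{X<-\delta\}$ and $\{X>\delta\}$ have measure at least $c_1s^{N/2}$ in $\Omega_r$. Apply (2.4) with $p=1$ to $X$ truncated at $\pm\delta$, and then use Hölder's inequality and (6.2):

$$c\le r^{1-N}\int_S|\nabla v|\le C(|S|/r^N)^{1/3}.$$

This proves the lemma. ∎

### 6.2 Proof of Proposition 5.1 under (H1)

Take $\delta$ and $(\ell_j)$ from (H1), $C_1$ from (6.1), and $A$ from Lemma 6.2. Set

$$L=1+16C_1/\delta,\qquad r=r(s)=A\sqrt{(L+1)s}.$$

By (6.1), we can fix $s_0>0$ so small that $r(2s_0)^2\le h/4$ and

$$\int_0^{Ls_0}\sup_{t<T_*}\|P_\sigma v(t)\|_\infty\,d\sigma\le\delta/32. \tag{6.5}$$

Passing to a subsequence, we may assume

$$\ell_1>\delta+\sup_{t<T_*}\|P_{s_0}v(t)\|_\infty,\qquad\ell_{j+1}-\ell_j>\delta+2C_1. \tag{6.6}$$

Fix $x_0$ and $T\in[h,T_*)$, and take the pair started at $T-h$. All constants below are independent of $x_0$, $T$ and $j$. Define

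$$V(s,\sigma)=P_{s+\sigma}v(T-\sigma)(x_0),\qquad b(s)=r^{-2}\int_0^\infty\eta\,e^{-\eta/r^2}P_\eta\rho(T)(x_0)\,d\eta.$$

The equation for $v$ gives

$$\partial_\sigma V(s,\sigma)=P_{s+\sigma}(v-u)(T-\sigma)(x_0). \tag{6.7}$$

The function $b(s)$ measures the mass at scale $\sqrt s$ at the final time $T$. Note that $s\,b(s)$ is nondecreasing. Moreover, $\int_0^1\eta\varrho^{-2}e^{-\eta/\varrho}\,d\varrho=e^{-\eta}$. The substitution $\varrho=r^2$, together with (2.5) and (4.8), therefore gives

$$\int_0^{2s_0}b(s)\frac{ds}s\le\int_0^\infty e^{-\eta}P_\eta\rho(T)(x_0)\,d\eta\le C\,\mathcal G\rho(T)(x_0)\le C_2. \tag{6.8}$$

**Step 1: the final mass controls the earlier mass.** Let $0<s\le s_0$ and $0\le\sigma\le Ls$. Suppose that, for some $j$,

$$|V(s,\sigma')-\ell_j|\le\delta/2\qquad\text{for all }\sigma'\in[0,\sigma]. \tag{6.9}$$

We claim that

$$P_{s'}u(T-\sigma)(x_0)\le C_3\,b(s)/s\qquad\text{for all }s'\in[s,(L+1)s]. \tag{6.10}$$

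Apply Lemma 4.1 with $[t_1,t_2]=[T-\sigma,T]$, $r=r(s)$ and $\ell=\ell_j$. Its hypotheses hold with a uniform $B$:

- Hypothesis 1 is (H1).
- Hypothesis 2 follows from (6.9) and Lemma 6.2, used at time $T-\sigma'$ with $s+\sigma'$ in place of $s$.
- For hypothesis 3, (2.3), (6.3) and (6.9) give $\langle|v(t_1)-\ell_j|\rangle_{2r}\le C$. Also, (2.3), (6.1) and (6.2) give $\langle r^{-1}|\nabla v|+u+v\rangle_{2r}\le Cr^{-2}$, and $\sigma\le r^2$.

By (4.1), $y(t_1)\ge\mathcal R_r\rho(t_1)$. Restrict the integral defining $\mathcal R_r$ to $\eta\in[\kappa r^2,2\kappa r^2]$ and use (2.2). This gives

$$\inf_{\Omega_{2r}}y(t_1)\ge c\,s\,P_{s'}\rho(T-\sigma)(x_0).$$

On the other hand,

$$\langle y(T)\rangle_{2r}\le CP_{r^2}\mathcal R_r\rho(T)(x_0)=Ce\int_{r^2}^\infty e^{-\eta/r^2}P_\eta\rho(T)(x_0)\,d\eta\le Cb(s).$$

Lemma 4.1 and $u\le e^K\rho$ now prove (6.10).

**Step 2: choosing an interval with little final mass.** Fix an integer $n$ so large that $\varepsilon:=C_2/n$ satisfies

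$$LC_3\varepsilon\le\delta/64.$$

We will show that $v(x_0,T)\le\ell_n+\delta$. Suppose not.

As $s$ goes from $0$ to $s_0$, the continuous function $V(s,0)$ goes from above $\ell_n+\delta$ to below $\ell_1-\delta$. Hence, for each $j\le n$, there are $0<s_j^-<s_j^+<s_0$ with

$$V(s_j^\pm,0)=\ell_j\mp\delta/4,\qquad|V(s,0)-\ell_j|\le\delta/4\quad\text{on }[s_j^-,s_j^+].$$

By (6.1), $|V(s,0)-\ell_j|\le\delta/4+C_1$ on $[s_j^-,2s_j^+]$. By (6.6), these $n$ enlarged intervals are disjoint. So (6.8) provides an index $j$ such that, writing $s^\pm=s_j^\pm$,

$$\int_{s^-}^{2s^+}b(s)\frac{ds}s\le\varepsilon. \tag{6.11}$$

Since $s\,b(s)$ is nondecreasing, $b(s)\le2\int_s^{2s}b(s')\,ds'/s'\le2\varepsilon$ on $[s^-,s^+]$.

**Step 3: going back in time.** Fix $s\in[s^-,s^+]$. As long as (6.9) holds and $\sigma\le Ls$, we can integrate (6.7) using (6.5) and (6.10). This gives

$$|V(s,\sigma)-V(s,0)|\le\delta/32+LC_3\,b(s)\le\delta/16.$$

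Then $|V(s,\sigma)-\ell_j|\le5\delta/16<\delta/2$. By continuity, (6.9) holds up to $\sigma=Ls$.

By (6.1), we also have $|V(s,Ls)-V(0,Ls)|\le C_1/L\le\delta/16$. Therefore, for every $s\in[s^-,s^+]$,

$$|V(0,Ls)-V(s,0)|\le\delta/8,\qquad P_{Ls}u(T-Ls)(x_0)\le C_3\,b(s)/s. \tag{6.12}$$

**Step 4: contradiction.** The first inequality in (6.12), applied at $s^-$ and $s^+$, gives

$$V(0,Ls^-)-V(0,Ls^+)\ge\delta/4.$$

But (6.7), the second inequality in (6.12), and (6.11) give

$$V(0,Ls^-)-V(0,Ls^+)\le L\int_{s^-}^{s^+}P_{Ls}u(T-Ls)(x_0)\,ds\le LC_3\varepsilon\le\delta/64.$$

This is a contradiction. Hence $v(x_0,T)\le\ell_n+\delta$, where $n$ is independent of $x_0$ and $T$. This proves Proposition 5.1 and Theorem 1. ∎

## 7. Very weak solutions for every motility

**Proof of Theorem 5.** Choose smooth, bounded, positive $\gamma_n$ converging to $\gamma$ locally uniformly. Choose nonnegative data in $C_c^\infty(\Omega)$ converging to $(u_0,v_0)$ in $L^{p_0}\times L^2$. Theorem 1 gives global classical solutions $(u_n,v_n)$.

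Fix $T$ and put $Q=\Omega\times(0,T)$. We drop the index $n$ in the following estimates, which are uniform in $n$.

*Energy estimates.* Take the pair started at $0$, so that $\rho=u$. By elliptic regularity, $z(0)=\mathcal Gu(0)$ is bounded in $L^\infty$. Lemma 4.2 gives $\int_Qau\le C$. Hence $|z|\le C$ by (2.7), and

$$\|\nabla z\|_2^2=\int_\Omega z(u-\bar u)\le C.$$

Next,

$$\frac12\frac d{dt}\|\nabla z\|_2^2+\int_\Omega au^2=\bar u\int_\Omega au,$$

$$\frac12\frac d{dt}\|v\|_2^2+\|v\|_{H^1}^2=\int_\Omega uv=\int_\Omega(\nabla z\cdot\nabla v+\bar uv)\le C\|v\|_{H^1}.$$

Consequently,

$$\int_Q\big(au^2+uv+v^2+|\nabla v|^2\big)\le C. \tag{7.1}$$

*Tail estimates.* Let $\psi$ be smooth and nondecreasing, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. For $k\ge1$, put $\psi_k(s)=\psi(s/k)$. Since $au=-z_t$, integration by parts in time and then in space gives

$$\int_Q\psi_k(v)au=-\Big[\int_\Omega\psi_k(v)z\Big]_0^T+\int_Qz\psi_k'(v)(u-v)-\int_Q\big(\psi_k'(v)\nabla z\cdot\nabla v+z\psi_k''(v)|\nabla v|^2\big).$$

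Each term on the right is bounded by $C/k$. Together with (7.1), this shows

$$\int_Q\psi_k(v)(u+au)\le C/k. \tag{7.2}$$

*Passage to the limit.* On $[0,k]$, the functions $\gamma_n$ are uniformly bounded below by a positive constant. So (7.1) bounds $u_n\mathbf 1_{\{v_n\le k\}}$ in $L^2(Q)$ for each $k$. With (7.2), this shows that $(u_n)$ is uniformly integrable.

Also, $v_n$ is bounded in $L^2(0,T;H^1)$, and $\partial_tv_n$ is bounded in $L^2(0,T;(H^1)'+L^1)$. By the Dunford–Pettis and Aubin–Lions theorems, along a subsequence,

$$u_n\rightharpoonup u\ \text{ in }L^1(Q),\qquad v_n\to v\ \text{ in }L^2(Q)\text{ and a.e.}$$

For fixed $k$, the functions $(1-\psi_k(v_n))\gamma_n(v_n)$ are uniformly bounded and converge a.e. Hence

$$(1-\psi_k(v_n))\gamma_n(v_n)u_n\rightharpoonup(1-\psi_k(v))\gamma(v)u\quad\text{in }L^1(Q).$$

Monotone convergence in $k$ shows that $\gamma(v)u\in L^1(Q)$. Then (7.2) gives $\gamma_n(v_n)u_n\rightharpoonup\gamma(v)u$ in $L^1(Q)$. We may therefore pass to the limit in the very weak formulation. A diagonal argument in $T$ completes the proof. ∎
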